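\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\LL}{L}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\SR}{\mathcal S_R^n}

\begin{document}

\title{Concavification of free entropy through commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Biane and Dabrowski that their concavified free entropy equals Voiculescu's at every extremal trace state. The same argument proves this equality for Hiai's Legendre transform of free pressure. We also show, by one integration by parts, that additivity of free entropy forces freeness.
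\end{abstract}

\maketitle

\section{Introduction}

In two or more variables, Voiculescu's free entropy $\chi$ \cite{V2} can be finite only at factor states \cite{V3}, so it is far from concave. Biane and Dabrowski \cite{BD}, studying a variant suggested in \cite{V2}, replaced the logarithmic volume of the microstates by the largest entropy of a random tuple of matrices whose \emph{expected} moments are close to the given ones. Their main theorem \cite[Propositions 4.3 and 6.2]{BD} says that the resulting quantity $\tchi_R$ is concave and upper semi-continuous in its $\liminf$ and ultrafilter variants, and that
$$\tchi_R(\tau)=\chi_R(\tau)\qquad\text{for every extremal state }\tau,$$
in the $\liminf$, $\limsup$ and ultrafilter variants alike.

The difficulty lies in the inequality $\tchi_R\leq\chi_R$. Its proof in \cite[Sections 5 and 6]{BD} rests on three substantial results: Dabrowski's theorem that the trace states form a Poulsen simplex, the homogeneity of that simplex, and Sidney's theorem on weak$^*$ exposed points. These yield a separating polynomial, then a concentration lemma, and finally an entropy bound by means of a partition. Later descriptions of $\chi$ by classical entropies (\cite[Appendix B]{ST}, \cite{JP}) concern random matrices whose moments converge in probability, so that concentration is there a hypothesis.

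Our proof starts from the fact that traces vanish on commutators. If $P$ is a polynomial and $C$ a sum of commutators, the Cauchy--Schwarz inequality gives, for all trace states $\sigma$ and $\tau$,
$$|\sigma(P)-\tau(P)|^2\leq\sigma(D^*D),\qquad D=P-\tau(P)-C.$$
The right hand side is \emph{linear} in $\sigma$, so its mean depends only on expected moments. When $\tau$ is a factor state, $C$ can be chosen to make it as small as we like at $\sigma=\tau$. Jensen's inequality then finishes the proof. Neither the geometry of the trace simplex, nor its compactness, nor a concentration lemma is needed.

Two ingredients are borrowed. The choice of $C$ is the classical Hilbert space form of Dixmier's averaging argument \cite[Chapter III, \S5]{Di}, which we prove in full. Recovering $\chi$ from a pressure goes back to Hiai \cite[Section 6]{Hi}, who did so with potentials quadratic in the trace. Commutators let us use linear ones. As a consequence, Hiai's original entropy $\eta_R$ also equals $\chi_R$ at extremal states, a point left open in the introduction of \cite{BD}.

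The second result announced in \cite{BD} is that finite families of variables are free when their free entropy is finite and additive, or when their joint distribution is extremal and their orbital entropy vanishes. Like the related results of \cite{HMU,U}, it is deduced there from a Talagrand inequality on the special unitary group together with asymptotic freeness. We prove it without either tool. The Talagrand inequality itself, and the other properties and variants of orbital entropy studied in \cite{BD}, are not treated here.

Sections 2 and 3 fix notation for trace states and classical entropy. Section 4 contains the definitions and their formal consequences, including concavity. The equality at extremal states is proved in sections 5 and 6. Section 7, on which nothing earlier depends, deals with freeness.

\section{Trace states}

Fix $n\geq1$ and $R>0$. Let $\SR$ be the convex set of joint distributions
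$$\tau:\mathbf C\langle X_1,\ldots,X_n\rangle\to\mathbf C$$
of $n$ self-adjoint elements, of norm at most $R$, in a von Neumann algebra with a faithful normal tracial state. We give it the topology of pointwise convergence. A basis of neighbourhoods of $\tau$ is formed by the open sets
$$V_{\epsilon,K}(\tau)=\{\sigma\in\SR:\ |\sigma(m)-\tau(m)|<\epsilon\text{ for all monomials $m$ of degree}\leq K\}.$$
All neighbourhoods below are open.

We write $\mathcal M_\tau$ for the von Neumann algebra generated by the $X_i$ in the GNS representation of $\tau$. We keep the letter $\tau$ for its trace, and put $\|x\|_2=\tau(x^*x)^{1/2}$. For this norm, polynomials are dense in $\mathcal M_\tau$ and closed operator norm balls are complete.

We call $\tau$ a \emph{factor state} if $\mathcal M_\tau$ has trivial center. Every extremal state is a factor state, since a central projection $z\neq0,1$ would exhibit $\tau$ as a proper convex combination of the distinct states $\tau(z\,\cdot)/\tau(z)$ and $\tau((1-z)\,\cdot)/\tau(1-z)$. The converse is classical too, but we shall not use it.

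Let $\Omega_N$ be the set of $n$-tuples of hermitian $N\times N$ matrices of norm at most $R$, and let $\tr=\frac1N\Tr$. For $M\in\Omega_N$, a Borel probability measure $\mu$ on $\Omega_N$, and $V\subset\SR$, put
$$\tau_M(P)=\tr P(M),\qquad\tau_\mu(P)=\int\tau_M(P)\,d\mu(M),$$
$$\Gamma_N(V)=\{M\in\Omega_N:\ \tau_M\in V\}.$$
Both $\tau_M$ and $\tau_\mu$ belong to $\SR$.

\section{Classical entropy}

Let $\mu$ be a probability measure and $\nu$ a finite positive measure on $\Omega_N$. We set
$$\Ent(\mu|\nu)=-\int\rho\log\rho\,d\nu\quad\text{if }\mu=\rho\,\nu,$$
and $\Ent(\mu|\nu)=-\infty$ if $\mu$ has no density. This is concave in $\mu$, because $-x\log x$ is concave. For a bounded real Borel function $f$, Jensen's inequality applied to $\int\log(e^{-f}/\rho)\,d\mu$ gives the Gibbs inequality
\begin{equation}\label{gibbs}
\Ent(\mu|\nu)\leq\int f\,d\mu+\log\int e^{-f}\,d\nu.
\end{equation}

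Let $dM$ be Lebesgue measure for the Euclidean norm $(\sum_i\Tr M_i^2)^{1/2}$, and let $\lambda_N$ be the restriction of $N^{nN^2/2}\,dM$ to $\Omega_N$. The power of $N$ accounts for the usual term $\frac n2\log N$ in the definition of free entropy. Since $\sum_i\Tr M_i^2\leq nNR^2$ on $\Omega_N$, comparison with a Gaussian integral yields
\begin{equation}\label{volume}
\lambda_N(\Omega_N)\leq N^{nN^2/2}\,e^{nN^2R^2/2}\int e^{-\frac N2\sum_i\Tr M_i^2}\,dM=e^{c_RN^2},
\end{equation}
where $c_R=\frac n2(R^2+\log2\pi)$.

\section{Free entropy and its concavification}

Let $\LL$ stand for one of $\liminf_{N\to\infty}$, $\limsup_{N\to\infty}$ or $\lim_{N\to\omega}$, where $\omega$ is a free ultrafilter on the integers.

\begin{definition}[\cite{V2,BD}]
The free entropy and the concavified free entropy of $\tau\in\SR$ are
\begin{align*}
\chi_R^{\mathrm L}(\tau)&=\inf_V\ \LL_N\ \frac1{N^2}\log\lambda_N(\Gamma_N(V)),\\
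\tchi_R^{\mathrm L}(\tau)&=\inf_V\ \LL_N\ \frac1{N^2}\sup_{\mu:\,\tau_\mu\in V}\Ent(\mu|\lambda_N),
\end{align*}
where $V$ runs over the neighbourhoods of $\tau$, and $\log0=\sup\emptyset=-\infty$. Their suprema over all $R$ such that $\tau\in\SR$ are denoted $\chi^{\mathrm L}(\tau)$ and $\tchi^{\mathrm L}(\tau)$. The superscript is omitted when $\LL=\limsup$.
\end{definition}

Both expressions under the infimum increase with $V$. The infima are therefore limits along $V_{\epsilon,K}(\tau)$ as $\epsilon\to0$ and $K\to\infty$, which is how they are written in \cite[Section 4]{BD}. The next statement is \cite[Proposition 4.3]{BD}. It comes directly from the definition, much as it does there.

\begin{proposition}\label{formal}
The function $\tchi_R^{\mathrm L}$ is upper semi-continuous on $\SR$, and $\tchi_R^{\mathrm L}\geq\chi_R^{\mathrm L}$. It is concave if $\LL$ is $\liminf$ or $\lim_\omega$. If $\LL$ is $\limsup$ or $\lim_\omega$, and $\tau_1,\tau_2$ are the marginals of $\tau$ on two complementary sets of variables, then $\tchi_R^{\mathrm L}(\tau)\leq\tchi_R^{\mathrm L}(\tau_1)+\tchi_R^{\mathrm L}(\tau_2)$.
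\end{proposition}

\begin{proof}
An open set $V$ which witnesses $\tchi_R^{\mathrm L}(\tau)<a$ witnesses the same inequality at each of its points. This is upper semi-continuity.

Let $V=V_{\epsilon,K}(\tau)$. If $\lambda_N(\Gamma_N(V))>0$, the normalized restriction $\mu$ of $\lambda_N$ to $\Gamma_N(V)$ satisfies $\tau_\mu\in V$ and $\Ent(\mu|\lambda_N)=\log\lambda_N(\Gamma_N(V))$. Hence $\tchi_R^{\mathrm L}\geq\chi_R^{\mathrm L}$.

The pairs $(\mu,\tau)$ with $\tau_\mu\in V_{\epsilon,K}(\tau)$ form a convex set, so
$$\tau\mapsto N^{-2}\sup\{\Ent(\mu|\lambda_N):\ \tau_\mu\in V_{\epsilon,K}(\tau)\}$$
is concave. It is at most $c_R$, by \eqref{gibbs} with $f=0$ and \eqref{volume}. Concavity is preserved by $\liminf$, by $\lim_\omega$, and by the infimum over $\epsilon,K$.

Finally, if $\tau_\mu\in V_{\epsilon,K}(\tau)$, then the marginals $\mu_i$ of $\mu$ satisfy $\tau_{\mu_i}\in V_{\epsilon,K}(\tau_i)$. Since $\lambda_N$ is a product measure, the last claim follows from the subadditivity of classical entropy and of $\limsup$ and $\lim_\omega$.
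\end{proof}

\section{Separation by a sum of squares}

\begin{lemma}\label{comm}
Let $\tau$ be a factor state and $P$ a polynomial. Then $P-\tau(P)$ is a $\|\cdot\|_2$-limit of sums of commutators of polynomials.
\end{lemma}

\begin{proof}
Let $x=P-\tau(P)\in\mathcal M_\tau$. The closed convex hull, in $L^2(\mathcal M_\tau)$, of the conjugates $uxu^*$ by unitaries of $\mathcal M_\tau$ lies in the ball of radius $\|x\|$ of $\mathcal M_\tau$. Its unique element of least $2$-norm is fixed by all these conjugations, so it is a scalar. This scalar is $\tau(x)=0$. Thus $x$ is a limit of convex combinations of the commutators $x-uxu^*=[u^*,ux]$. A commutator $[a,b]$ is $\|\cdot\|_2$-continuous in each entry separately, so we may replace first $a$, and then $b$, by polynomials.
\end{proof}

\begin{corollary}\label{sep}
Let $\tau\in\SR$ be a factor state, $V$ a neighbourhood of $\tau$, and $\delta>0$. There is a self-adjoint polynomial $Q$ such that
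$$\tau(Q)<\delta,\qquad\sigma(Q)\geq0\ \text{ on }\SR,\qquad\sigma(Q)\geq1/\delta\ \text{ on }\SR\setminus V.$$
\end{corollary}

\begin{proof}
Choose $V_{\epsilon,K}(\tau)\subset V$ and put
$$Q=\frac1{\delta\epsilon^2}\sum_{\deg m\leq K}D_m^*D_m,\qquad D_m=m-\tau(m)-C_m,$$
where $m$ runs over monomials and each $C_m$ is a sum of commutators. By Lemma \ref{comm} we can choose the $C_m$ so that $\tau(Q)<\delta$. The other two properties hold because every $\sigma\in\SR$ satisfies
\[\sigma(D_m^*D_m)\geq|\sigma(D_m)|^2=|\sigma(m)-\tau(m)|^2.\qedhere\]
\end{proof}

Up to an affine change of $Q$, this is the statement which \cite[Corollary 5.4]{BD} draws from the theory of the Poulsen simplex.

\section{Equality at extremal states}

\begin{theorem}\label{main}
Let $\tau\in\SR$ be a factor state, for instance an extremal state. For each of the three choices of $\LL$,
$$\tchi_R^{\mathrm L}(\tau)=\chi_R^{\mathrm L}(\tau)\qquad\text{and}\qquad\tchi^{\mathrm L}(\tau)=\chi^{\mathrm L}(\tau).$$
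\end{theorem}

\begin{proof}
Fix a neighbourhood $V$ of $\tau$ and $\delta>0$, and take $Q$ from Corollary \ref{sep}. Then $W=\{\sigma:\sigma(Q)<\delta\}$ is a neighbourhood of $\tau$. Apply \eqref{gibbs} to $f(M)=N^2\tau_M(Q)$. For every $\mu$ with $\tau_\mu\in W$ and every finite measure $\nu$ on $\Omega_N$, we obtain
\begin{equation}\label{key}
\begin{split}
\Ent(\mu|\nu)&\leq\delta N^2+\log\int e^{-N^2\tau_M(Q)}\,d\nu(M)\\
&\leq\delta N^2+\log\Big(\nu(\Gamma_N(V))+e^{-N^2/\delta}\,\nu(\Omega_N)\Big).
\end{split}
\end{equation}
Take $\nu=\lambda_N$, and use \eqref{volume} and $a+b\leq2\max(a,b)$. Each choice of $\LL$ commutes with taking the maximum with a constant, so
$$\tchi_R^{\mathrm L}(\tau)\leq\delta+\max\Big(\LL_N\frac1{N^2}\log\lambda_N(\Gamma_N(V)),\ c_R-\frac1\delta\Big).$$
Let $\delta\to0$, then take the infimum over $V$. This gives $\tchi_R^{\mathrm L}(\tau)\leq\chi_R^{\mathrm L}(\tau)$, and Proposition \ref{formal} gives the reverse inequality. Being a factor state does not depend on $R$, so the second equality follows.
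\end{proof}

Proposition \ref{formal} and Theorem \ref{main} together are the concavification theorem of \cite{BD}. The integral in \eqref{key} gives one more result. Recall from \cite{Hi} the free pressure of a self-adjoint polynomial $P$ and its Legendre transform:
\begin{align*}
\pi_R(P)&=\limsup_{N\to\infty}\frac1{N^2}\log\int e^{-N^2\tau_M(P)}\,d\lambda_N(M),\\
\eta_R(\tau)&=\inf_{P=P^*}\big(\tau(P)+\pi_R(P)\big).
\end{align*}

\begin{corollary}
For every factor state $\tau\in\SR$ we have $\eta_R(\tau)=\chi_R(\tau)$.
\end{corollary}

\begin{proof}
Using \eqref{gibbs} with $f(M)=N^2\tau_M(P)$ and the neighbourhoods $\{\sigma:\sigma(P)<\tau(P)+\delta\}$, we get $\tchi_R(\tau)\leq\tau(P)+\pi_R(P)$. So $\chi_R\leq\tchi_R\leq\eta_R$, as is known from \cite{Hi,BD}. Conversely, with $V,\delta,Q$ as above, our bound on the integral in \eqref{key} shows that
$$\eta_R(\tau)\leq\tau(Q)+\pi_R(Q)\leq\delta+\max\Big(\limsup_{N\to\infty}\frac1{N^2}\log\lambda_N(\Gamma_N(V)),\ c_R-\frac1\delta\Big).$$
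Let $\delta\to0$ and take the infimum over $V$.
\end{proof}

\section{Additivity, orbital entropy and freeness}

\subsection{Setting}
Split the variables into families $\mathbf X_1,\ldots,\mathbf X_r$. Let $\tau$ be their joint distribution, $\tau_1,\ldots,\tau_r$ its marginals, and $R_0$ the largest of the norms of the variables in $\mathcal M_\tau$. The group $U(N)^r$ acts on $\Omega_N$, its $i$-th factor conjugating the matrices of the $i$-th family. We write $\mathbf U\cdot M$ for this action, $\mathcal H$ for Haar probability measure, and $U\mu$ for the average of a measure $\mu$ under the action. The orbital entropy of \cite[Definition 7.2]{BD} is
$$\tchi_{orb}(\tau)=\sup_{R\geq R_0}\ \inf_V\ \limsup_{N\to\infty}\frac1{N^2}\sup_{\mu:\,\tau_\mu\in V}\Ent(\mu|U\mu),$$
where $V$ runs over the neighbourhoods of $\tau$ in $\SR$.

\subsection{An estimate on unitary orbits}
Estimates like the following one are usually obtained by combining asymptotic freeness \cite{V98} with concentration of measure. We argue directly from the Schwinger--Dyson equation, whose link with freeness is known from \cite{V6,CGM}. The differential inequality for the Laplace transform is the one used in Stein's method for concentration \cite{Ch}.

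\begin{lemma}\label{orbit}
Suppose that $\mathbf X_1,\ldots,\mathbf X_r$ are not free under $\tau$. There is $\kappa>0$ such that, for each $R\geq R_0$, some neighbourhood $V$ of $\tau$ in $\SR$ satisfies
$$\mathcal H\{\mathbf U:\ \mathbf U\cdot M\in\Gamma_N(V)\}\leq e^{-\kappa N^2}\qquad\text{for all $N$ and all }M\in\Omega_N.$$
\end{lemma}

\begin{proof}
It is enough to treat $R=R_0$. Indeed, applying the function $x\mapsto\max(-R_0,\min(x,R_0))$ to each variable defines a map $\SR\to\mathcal S_{R_0}^n$ which fixes $\tau$ and is continuous by polynomial approximation. On matrices this operation commutes with conjugation, so we can pull $V$ back without changing $\kappa$.

\medskip
\emph{Choice of $V$.} Since the families are not free, there are polynomials $a_j$ in $\mathbf X_{i_j}$, for $1\leq j\leq k$, with
$$i_j\neq i_{j+1},\qquad\tau(a_j)=0,\qquad\tau(a_1\cdots a_k)=1.$$
Take $k$ minimal; clearly $k\geq2$. Then $i_k\neq i_1$. Otherwise $k\geq3$, and traciality and minimality would give
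$$1=\tau\big((a_ka_1-\tau(a_ka_1))\,a_2\cdots a_{k-1}\big)+\tau(a_ka_1)\,\tau(a_2\cdots a_{k-1})=0.$$
Put $J=\{j:i_j=i_1\}$ and, with empty products equal to $1$,
$$g_j(\sigma)=\sigma(a_1\cdots a_j)\,\sigma(a_{j+1}\cdots a_k),\qquad F=\re\sum_{j\in J}(g_{j-1}-g_j).$$
We have $g_0(\tau)=1$, and $g_j(\tau)=0$ for $0<j<k$ by minimality. As $1\in J$ and $k\notin J$, it follows that $F(\tau)=1$. We take $V=\{F>1/2\}$.

\medskip
\emph{$F$ is a divergence.} Since $M$ is arbitrary, Fubini's theorem allows us to conjugate only the family $i_1$, by a Haar unitary $U$. Call the resulting tuple $M^U$, and put
$$f(U)=F(\tau_{M^U}),\qquad A_j=a_j(M^U).$$
Choose bounds $\|A_j\|\leq b_j$, with $b_j>0$ independent of $N,M,U$, and let $b=b_1\cdots b_k$.

Let $(E_\alpha)$ be a basis of $M_N(\mathbf C)$ made of skew-hermitian matrices and orthonormal for $\Tr(A^*B)$. Like every orthonormal basis, it satisfies $\sum_\alpha E_\alpha^*AE_\alpha=\Tr(A)\,1$. For a smooth function $\phi$ on $U(N)$, set $\partial_\alpha\phi(U)=\frac d{dt}\phi(e^{tE_\alpha}U)|_{t=0}$. Then $\partial_\alpha A_j=E_\alpha A_j-A_jE_\alpha$ for $j\in J$, and $\partial_\alpha A_j=0$ otherwise. By the Leibniz rule, the functions $v_\alpha=\re\Tr(E_\alpha^*A_1\cdots A_k)$ satisfy
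\begin{equation}\label{div}
\begin{split}
\sum_\alpha\partial_\alpha v_\alpha=\re\sum_{j\in J}\Big(&\Tr(A_1\cdots A_{j-1})\Tr(A_j\cdots A_k)\\
&-\Tr(A_1\cdots A_j)\Tr(A_{j+1}\cdots A_k)\Big)=N^2f.
\end{split}
\end{equation}

By the Leibniz rule and cyclicity, $\partial_\alpha$ sends each $g_j(\tau_{M^U})$ to a sum of at most $2k$ terms $\tr(E_\alpha B')$, with $B'$ independent of $\alpha$ and $\|B'\|\leq b$. Hence $\partial_\alpha f=\re\tr(E_\alpha B)$ with $\|B\|\leq4k^2b$. Parseval's identity gives $\sum_\alpha v_\alpha^2\leq Nb^2$ and $\sum_\alpha(\partial_\alpha f)^2\leq(4k^2b)^2/N$, so that
\begin{equation}\label{grad}
\Big|\sum_\alpha v_\alpha\,\partial_\alpha f\Big|\leq c:=4k^2b^2.
\end{equation}

\medskip
\emph{Integration by parts.} Let $Z(s)=\int e^{sf}d\mathcal H$ for $s\geq0$. Invariance of Haar measure gives $\sum_\alpha\int\partial_\alpha(v_\alpha e^{sf})\,d\mathcal H=0$. By \eqref{div} and \eqref{grad},
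$$N^2Z'(s)=-s\int\sum_\alpha v_\alpha\,(\partial_\alpha f)\,e^{sf}\,d\mathcal H\leq cs\,Z(s).$$
Thus $Z(s)\leq e^{cs^2/(2N^2)}$. For $s=N^2/(2c)$, Markov's inequality yields
$$\mathcal H\{f>1/2\}\leq e^{-s/2}Z(s)\leq e^{-N^2/(8c)},$$
and we take $\kappa=1/(8c)$.
\end{proof}

\subsection{Freeness}

\begin{theorem}\label{gap}
Suppose that $\mathbf X_1,\ldots,\mathbf X_r$ are not free under $\tau$, and let $\kappa$ be as in Lemma \ref{orbit}.
\begin{enumerate}
\item If $\LL$ is $\limsup$ or $\lim_\omega$, then $\chi^{\mathrm L}(\tau)\leq\chi^{\mathrm L}(\tau_1)+\cdots+\chi^{\mathrm L}(\tau_r)-\kappa$.
\item If $\tau$ is a factor state, then $\tchi_{orb}(\tau)\leq-\kappa$.
\end{enumerate}
\end{theorem}

Free entropy never equals $+\infty$ \cite[Proposition 2.2]{V2}. We therefore recover the freeness assertions of \cite[Corollary 7.4 and Theorem 7.3(9)]{BD}.

\begin{corollary}
The families $\mathbf X_1,\ldots,\mathbf X_r$ are free if
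$$\chi^{\mathrm L}(\tau)=\chi^{\mathrm L}(\tau_1)+\cdots+\chi^{\mathrm L}(\tau_r)>-\infty,$$
where $\LL$ is $\limsup$ or $\lim_\omega$. They are also free if $\tau$ is extremal and $\tchi_{orb}(\tau)=0$.
\end{corollary}

In the other direction, additivity of the ultrafilter variant for free families is a theorem of Voiculescu \cite{V98}, which \cite{BD} also quotes.

\begin{proof}[Proof of Theorem \ref{gap}]
Fix $R\geq R_0$ and take $V$ from Lemma \ref{orbit}. By Fubini's theorem, every finite $U(N)^r$-invariant measure $\nu$ on $\Omega_N$ satisfies
\begin{equation}\label{inv}
\nu(\Gamma_N(V))\leq e^{-\kappa N^2}\nu(\Omega_N).
\end{equation}

(1) Let $V_{\epsilon,K}(\tau)\subset V$. The set $\prod_i\Gamma_N(V_{\epsilon,K}(\tau_i))$ is invariant and contains $\Gamma_N(V_{\epsilon,K}(\tau))$. Applying \eqref{inv} to the restriction of $\lambda_N$ to this set, we find
$$\lambda_N\big(\Gamma_N(V_{\epsilon,K}(\tau))\big)\leq e^{-\kappa N^2}\prod_{i=1}^r\lambda_N\big(\Gamma_N(V_{\epsilon,K}(\tau_i))\big),$$
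where the $i$-th factor is computed in the variables $\mathbf X_i$. Apply $N^{-2}\log$, then $\LL$, and let $\epsilon\to0$ and $K\to\infty$. This gives $\chi_R^{\mathrm L}(\tau)\leq\sum_i\chi_R^{\mathrm L}(\tau_i)-\kappa$. Now take the supremum over $R$.

(2) Let $0<\delta<1/\kappa$. By \eqref{key} and \eqref{inv} with $\nu=U\mu$, there is a neighbourhood $W$ of $\tau$ such that
$$\Ent(\mu|U\mu)\leq(\delta-\kappa)N^2+\log2\qquad\text{whenever }\tau_\mu\in W.$$
Divide by $N^2$, let $N\to\infty$ and then $\delta\to0$, and take the supremum over $R$.
\end{proof}

\end{document}
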